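# Closed diagonals without proper neighbourhoods, and the logic of localic separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrieta proved that the diagonal of a spatial locale can be closed without being an intersection of open sublocales. We strengthen this in three ways. First, we construct a nontrivial locale whose diagonal is closed and has no proper open neighbourhood at all, and we attain the corresponding optimum for spaces. Second, we show that no set of first-order, or even infinitary, lattice sentences characterizes fittedness of the diagonal among strongly Hausdorff spaces. Third, we determine all Boolean relations between the twelve separation axioms in Arrieta's diagram: exactly 84 combinations occur.

## 1. Known results and new results

We work in ZFC. A locale $X$ has frame of opens $\mathcal O(X)$. A map $f$ has inverse image $f^*$, with right adjoint $f_*$. Spaces are regarded as locales, and products are localic. The *fitting* of a sublocale is the intersection of the open sublocales containing it. A sublocale is *fitted* if it equals its fitting.

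We consider the following twelve properties.

| Name | Definition |
|---|---|
| Reg | regular |
| Fit | every closed sublocale is fitted |
| Sub (subfit) | every open sublocale is a join of closed ones; equivalently, $a\not\le b$ implies $a\vee c=1\ne b\vee c$ for some $c$ |
| Pre (prefit) | for each $a>0$ there is $c>0$ with $a\vee c^*=1$ |
| WSub (weakly subfit) | for each $a>0$ there is $c<1$ with $a\vee c=1$ |
| sH (strongly Hausdorff) | the diagonal $\Delta_X\subseteq X\times X$ is closed |
| FS ($\mathcal F$-separated) | the diagonal is fitted |
| TU (totally unordered) | maps $f,g:T\to X$ with $f^*\le g^*$ are equal |
| H | if $1\ne a\not\le b$, there are $u\not\le a$ and $v\not\le b$ with $u\wedge v=0$ |
| F | if $1\ne a\not\le b$, there are $u,v$ with $u\to a\ne a$, $v\to b\ne b$ and $u\vee v=1$ |
| T1 | every point of the locale is closed |
| PF | every point of the locale is fitted |

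The known implications, collected in [1, §5], are

$$
\begin{gathered}
\mathrm{Reg}\Rightarrow \mathrm{Fit},\ \mathrm{sH};\qquad
\mathrm{Fit}\Rightarrow \mathrm{Sub},\ \mathrm{Pre},\ \mathrm{FS};\qquad
\mathrm{Sub}\Rightarrow\mathrm{WSub};\qquad \mathrm{Pre}\Rightarrow\mathrm{WSub};\\
\mathrm{sH}\Rightarrow \mathrm H,\ \mathrm{TU};\qquad
\mathrm{FS}\Rightarrow \mathrm F,\ \mathrm{TU};\qquad
\text{each of H, F, TU}\Rightarrow \mathrm{T1},\ \mathrm{PF}.
\end{gathered}\tag{1}
$$

**Previous results.** Isbell [6] and Banaschewski [4] constructed strongly Hausdorff locales that are not fit. Arrieta, Picado and Pultr [3] introduced FS and showed that it is strictly weaker than fitness. Arrieta [1, Corollary 4.10] then constructed a strongly Hausdorff space that fails F, and hence FS. He concluded that (1) generates all implications between *single* properties on the list. These are the strongest results on the question known to me. The recent sequel [2] extends the closed–fitted duality to compactness.

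**New results.** For a $T_1$-space $W$, let
$$\operatorname{pl}(W)=\bigcap_{w\in W}(W\setminus\{w\}),$$
where the intersection is taken among sublocales. This is the *pointless part* of $W$.

**Theorem A.** *There is a first countable, strongly Hausdorff space $Z$ of cardinality $\mathfrak c$ such that $X=\operatorname{pl}(Z)$ is dense in $Z$ and:*

1. *For every $n\ge2$, the only open sublocale of $X^n$ containing the diagonal is $X^n$. In particular, $\Delta_X$ is a proper closed sublocale of $X\times X$ whose fitting is all of $X\times X$.*
2. *The fitting of $\Delta_Z$ is $\Delta_Z\vee(X\times X)$.*
3. *Both $X$ and $Z$ fail F.*

Part 3 recovers Arrieta's theorem. Part 1 is the largest possible failure of FS, and it cannot occur in a nontrivial strongly Hausdorff locale that has a point. Part 2 is the largest possible failure for a strongly Hausdorff space. Both limitations are proved in Proposition 2.4.

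The obstruction to FS used in [1] is the first-order property F. The next theorem shows that no collection of obstructions of this kind is complete. The logic $\mathcal L_{\infty\infty}$ allows set-sized conjunctions and set-sized blocks of quantifiers.

**Theorem B.** *Let $\Sigma$ be any set of $\mathcal L_{\infty\infty}$-sentences in the language $\{\le\}$. In each of the following cases there are two locales whose frames satisfy the same members of $\Sigma$:*

- *(a) both are strongly Hausdorff spaces, and exactly one is FS;*
- *(b) both are fit, and exactly one is sH;*
- *(c) one is sH and FS, and the other is not even TU.*

In particular, the two frames can be elementarily equivalent Heyting algebras. So none of FS, sH and TU is first-order axiomatizable relative to the class of frames.

**Theorem C.** *A set $\Gamma$ of the twelve properties is exactly the set of those satisfied by some locale if and only if $\Gamma$ is closed under (1). There are 84 such sets.*

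For example, the conjunction of all nine properties other than Reg, Fit and FS does not imply FS. The proof also gives a countable, second countable space that satisfies sH and F but not FS.

## 2. Tools

We use standard locale theory from [10, 11]. In particular:

- Finite products of compact Hausdorff spaces agree with their localic products.
- A product of two nonempty locales is nonempty. Here *nonempty* means $0\ne1$.
- Every locale $X$ has a smallest dense sublocale $\operatorname{bool}(X)$. It is the intersection of the dense open sublocales, and its frame is the Boolean algebra of regular opens.

We call the nine properties other than Sub, Pre and WSub *stable*. They pass to sublocales and finite products. For Reg, Fit, sH and H see [9, 10, 11], for FS see [3], and for F see [1, Propositions 3.5 and 3.6]. For TU this is immediate. For T1 and PF it holds because closedness and fittedness are preserved by preimages and intersections.

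Throughout, $R=2^\omega$ is the Cantor space.

Let $T$ be a nonempty locale. To *shrink* maps defined on $T$ means to restrict them to a nonempty sublocale. Such maps play the role of generic points; compare the forcing interpretation in [5]. Call $f,g:T\to X$ *apart* if $\{f^*u,g^*u\}=\{0,1\}$ for some open $u$. Apart maps remain apart, and hence distinct, after shrinking.

**Lemma 2.1.** *Let $T$ be nonempty.*

- *(a) Distinct maps $T\to X$ can be shrunk to be apart.*
- *(b) Suppose a space $W$ is partitioned into subspaces $W_\alpha$, indexed by ordinals, such that each $U_\alpha=\bigcup_{\beta\le\alpha}W_\beta$ is open. Then every $f:T\to W$ can be shrunk to land in one $W_\alpha$. In particular, a map to a scattered space can be shrunk to be constant.*
- *(c) A map can be shrunk to land in a given open sublocale or in its complement. A map to a $T_1$-space $W$ either lands in $\operatorname{pl}(W)$ or can be shrunk to be constant.*

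*Proof.* For (a), we may assume $f^*u\not\le g^*u$, and we restrict to the locally closed sublocale $f^*u\setminus g^*u$.

For (b), restrict to $f^*U_\alpha$, where $\alpha$ is least with $f^*U_\alpha\ne0$. A scattered space has such a partition into singletons.

For (c), one of the two complementary preimages is nonempty. Finally, if every $f^{-1}\{w\}$ is empty, then $f$ lands in $\operatorname{pl}(W)$. ∎

Call $f,g:T\to X$

- *adherent* if $f^*u\wedge g^*v=0$ whenever $u\wedge v=0$;
- *linked* if $\bigvee_{u\in\mathcal U}(f^*u\wedge g^*u)=1$ for every open cover $\mathcal U$ of $X$.

Both relations are preserved by shrinking and by composition with a map out of $X$.

The closure of $\Delta_X$ is the complement of $\bigvee\{u\times v:u\wedge v=0\}$. Moreover, the opens
$$\bigvee_{u\in\mathcal U}u^n\qquad(\mathcal U\text{ an open cover of }X)\tag{2}$$
form a neighbourhood base of the diagonal of $X^n$. To see this, write a neighbourhood as a join of boxes $u_1\times\dots\times u_n$. The meets $u_1\wedge\dots\wedge u_n$ then cover $X$.

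Thus $f,g$ are adherent exactly when $\langle f,g\rangle$ lands in the closure of $\Delta_X$, and linked exactly when it lands in the fitting. Together with Lemma 2.1(a) and the regularity of $R$, this gives the following.

**Lemma 2.2.** *A locale is sH if and only if no apart pair of maps into it is adherent. It is FS if and only if no apart pair is linked. If $f,g:T\to X$ are adherent or linked, then $\pi f=\pi g$ for every $\pi:X\to R$. In particular, a locale with a monomorphism to $R$ is sH and FS.*

**Lemma 2.3.** *Let $W$ be a Hausdorff space and let $f,g:T\to W$ be adherent or linked. If $f$ is constant, then $g=f$.*

*Proof.* Let $w$ be the value of $f$. For $v\ne w$, choose disjoint open sets $U\ni w$ and $V\ni v$. Adherence gives $g^*V=0$. Linkedness, applied to the cover $\{U,W\setminus\{w\}\}$, gives $g^*U=1$, and again $g^*V=0$. Taking the union over $v$ gives $g^*(W\setminus\{w\})=0$. ∎

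**Proposition 2.4.**

- *(a) If a Hausdorff space $W$ is sH, the fitting of $\Delta_W$ is contained in $\Delta_W\vee(\operatorname{pl}(W)\times\operatorname{pl}(W))$.*
- *(b) If an sH locale has a point and its diagonal has no proper open neighbourhood, then it is a single point.*

*Proof.* (a) Let $T$ be the part of the fitting in the open complement of $\Delta_W$, with projections $f,g$. By Lemma 2.3, each $f^{-1}\{w\}$ lies in $\Delta_W$, so it is empty. Hence $f$ lands in $\operatorname{pl}(W)$, and likewise $g$.

(b) The point $p$ is closed and fitted, by (1). The identity and the constant map at $p$ are linked. For an open $u$ containing $p$, the cover $\{u,X\setminus p\}$ therefore gives $u=1$. So the fitting of $p$ is $X$, and $X=p$. ∎

**Lemma 2.5.** *Each of the twelve properties holds in $X\sqcup Y$ if and only if it holds in both $X$ and $Y$.*

*Proof.* We have $\mathcal O(X\sqcup Y)=\mathcal O(X)\times\mathcal O(Y)$. The properties Reg, Fit, Sub, Pre and WSub are checked coordinatewise. For T1 and PF, each point lies in one clopen summand. For sH and FS, the square is a sum of four clopen pieces and the diagonal is $\Delta_X\sqcup\Delta_Y$. For TU, comparable maps agree on clopens, so they split their domain in the same way.

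The properties H and F pass to summands. Conversely, let $1\ne(a_1,a_2)\not\le(b_1,b_2)$, say with $a_1\not\le b_1$. If $a_1\ne1$, take witnesses in $\mathcal O(X)$ and append the second coordinate $0$ for H, or $1$ for F. If $a_1=1$, then $a_2\ne1$ and $b_1\ne1$. Take $u=(0,1)$ and $v=(1,0)$ for H, and interchange them for F. ∎

Finally, let $S$ be a nonempty subspace of a $T_1$-space $W$, and suppose $S$ has no isolated points. Each $S\setminus\{w\}$ is dense in $S$, so
$$\operatorname{bool}(S)\subseteq\operatorname{pl}(W).\tag{3}$$
In particular, every open subset of $W$ that contains $\operatorname{pl}(W)$ meets $S$.

## 3. Proof of Theorem A

As in the construction of Juhász, Soukup and Szentmiklóssy [7] used in [1], neighbourhoods of points will come from neighbourhoods of compact sets. Here we use $\mathfrak c$ layers, each without isolated points. Later layers control all finite tuples of generic points from earlier ones.

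### The construction

For $x\in R^n$ with $n\ge1$, put $\operatorname{supp}x=\{x_1,\dots,x_n\}$. For $A\subseteq R^n$, put $\operatorname{supp}A=\bigcup_{x\in A}\operatorname{supp}x$. Call $A$ *disjointly supported* if distinct points of $A$ have disjoint supports.

Call a nonempty closed set $C\subseteq R^n$ *thick* if no coordinate is constant on a nonempty relatively open subset of $C$.

**Lemma 3.1.** *If $C$ is thick and $N\subseteq R$ has size less than $\mathfrak c$, then $C$ contains a disjointly supported Cantor set $P$ with $N\cap\operatorname{supp}P=\varnothing$.*

*Proof.* We use the usual Mycielski-type Cantor scheme. Each set $\{x\in C:x_i=r\}$ is nowhere dense in $C$. Hence every nonempty relatively clopen subset of $C$ contains two points with disjoint supports. It therefore contains two nonempty relatively clopen sets, of arbitrarily small diameter, with disjoint supports. Iterating gives a disjointly supported Cantor set $P'\subseteq C$.

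Since $P'\cong R\times R$, it splits into $\mathfrak c$ Cantor sets. Their supports are pairwise disjoint, so one of these supports misses $N$. ∎

List the thick sets in all finite powers of $R$ as $C_\alpha\subseteq R^{n_\alpha}$, for $\alpha<\mathfrak c$, with each set occurring cofinally often. By Lemma 3.1, choose recursively a disjointly supported Cantor set $P_\alpha\subseteq C_\alpha$ and a countable dense set $Q_\alpha\subseteq P_\alpha$ such that
$$\operatorname{supp}P_\alpha\cap\operatorname{supp}Q_\beta=\varnothing\qquad(\beta<\alpha).\tag{4}$$

Let $Z=\bigcup_{\alpha<\mathfrak c}Q_\alpha$. Distinct points of $Z$ have disjoint supports. For $\gamma<\mathfrak c$ and clopen $V\subseteq R$, put
$$O(\gamma,V)=\Big\{z\in\bigcup_{\alpha\le\gamma}Q_\alpha:\operatorname{supp}z\subseteq V\Big\}.$$
These sets cover $Z$ and are closed under binary intersections. Give $Z$ the topology they generate.

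The space $Z$ is Hausdorff, because $O(\gamma,V)$ and $O(\gamma,R\setminus V)$ are disjoint. It is first countable, because the sets $O(\alpha,V)$ containing a point $z\in Q_\alpha$ form a base at $z$.

On $P_\alpha$, the traces of the sets $V^{n_\alpha}$ generate a Hausdorff topology coarser than the compact one. So they generate the usual topology. Consequently $Z$ induces the usual topology on $Q_\alpha$. Thus neither $Q_\alpha$ nor $Z$ has isolated points, and $X=\operatorname{pl}(Z)$ is dense by (3).

Lemma 2.1(b) applies to the partition $(Q_\alpha)$. If $f:T\to Z$ lands in $Q_\alpha$, write $\hat f$ for the induced map into $P_\alpha\subseteq R^{n_\alpha}$. Then
$$f^*O(\gamma,V)=\hat f^*(V^{n_\alpha})\qquad(\gamma\ge\alpha).\tag{5}$$

### The space $Z$ is strongly Hausdorff

Suppose $f,g:T\to Z$ are apart and adherent. After shrinking, and possibly interchanging them, $f$ lands in $Q_\alpha$ and $g$ lands in $Q_\beta$ with $\beta\le\alpha$. Put $h=\langle\hat f,\hat g\rangle:T\to P_\alpha\times P_\beta$, and let
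$$W=\{(x,y)\in P_\alpha\times P_\beta:\operatorname{supp}x\cap\operatorname{supp}y=\varnothing\}.$$
This set is the union of the traces of the boxes $V^{n_\alpha}\times(R\setminus V)^{n_\beta}$, for $V$ clopen. Adherence and (5) give $h^*W=0$.

If $\alpha=\beta$, then $W$ is the complement of the diagonal. So $\hat f=\hat g$ and $f=g$, a contradiction.

If $\beta<\alpha$, let $W'$ be the set of $y\in P_\beta$ whose support misses the compact set $\operatorname{supp}P_\alpha$. It is open, and it contains $Q_\beta$ by (4). Hence $\hat g^*W'=1$. Since $P_\alpha\times W'\subseteq W$, we get $h^*W=1$, again a contradiction.

By Lemma 2.2, $Z$ is sH. So is its sublocale $X$.

### Part 1

Let $\mathcal U$ be a family of open subsets of $Z$ whose traces cover $X$. By (2), it suffices to show that the opens $U^n$, for $U\in\mathcal U$, cover $X^n$.

Suppose they do not. The closed complement of their join is a nonempty locale $T$. Its projections $f_1,\dots,f_n:T\to X\subseteq Z$ satisfy
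$$f_1^*U\wedge\dots\wedge f_n^*U=0\qquad(U\in\mathcal U).\tag{6}$$
Shrink so that each $f_k$ lands in some $Q_{\alpha_k}$. Put $m=\sum_k n_{\alpha_k}$ and
$$h=\langle\hat f_1,\dots,\hat f_n\rangle:T\to R^m.$$
Let $C$ be the complement of the largest open set on which $h^*$ vanishes. Then $C$ is closed and nonempty, and an open set $W$ meets $C$ if and only if $h^*W\ne0$.

*We claim that $C$ is thick.* Suppose an open set $W$ meets $C$, and the coordinate $x_j$ has constant value $r$ on $W\cap C$. Say $x_j$ is the $i$th coordinate of the $k$th block. Then
$$h^*W\ne0,\qquad h^*(W\cap\{x_j\ne r\})=0.$$
So on the nonempty open sublocale $h^*W$, the map $f_k$ lands in $\{z\in Q_{\alpha_k}:z_i=r\}$. This set has at most one point, since $Q_{\alpha_k}$ is disjointly supported. That is impossible, because $f_k$ lands in $\operatorname{pl}(Z)$. The claim follows.

Hence $C=C_\gamma$ for some $\gamma\ge\alpha_1,\dots,\alpha_n$. By (3), some $U\in\mathcal U$ contains a point $z\in Q_\gamma$. Choose a clopen $V$ with $z\in O(\gamma,V)\subseteq U$. Then $z\in V^m\cap C$. Using (5), we obtain
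$$0\ne h^*(V^m)=\bigwedge_k f_k^*O(\gamma,V)\le\bigwedge_k f_k^*U.$$
This contradicts (6).

Since $X$ is dense in $Z$, it has two disjoint nonzero opens. Their product is nonzero and misses $\Delta_X$, so $\Delta_X$ is proper. This proves part 1.

### Parts 2 and 3

By part 1, every open neighbourhood of $\Delta_Z$ contains $X\times X$. Proposition 2.4(a) gives the reverse inclusion needed for part 2.

Suppose $u\vee v=1$ in $\mathcal O(X)$. By part 1, $(u\times u)\vee(v\times v)=1$. Hence $(X\setminus u)\times(X\setminus v)$ is empty, so $u=1$ or $v=1$. Therefore F fails for any $0<a<1$ and $b=0$. Since F passes to sublocales, $Z$ fails F too. ∎

**Remark.** Part 1 has no counterpart under the closed–fitted duality. A locale with dense diagonal has no two disjoint nonzero opens. If its diagonal is also fitted, it has at most two opens, by [1, Theorem 3.1 and Lemma 4.7].

## 4. Gluing over the Cantor space

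An *$R$-locale* is a locale with a map to $R$. For $R$-locales $(Y,q)$ and $(A,r)$, write $Y\perp A$ if there is no nonempty $T$ with maps $s:T\to Y$ and $t:T\to A$ such that $qs=rt$.

Define the Artin gluing $Y\triangleright A$ by
$$\mathcal O(Y\triangleright A)=\{(u,a)\in\mathcal O(Y)\times\mathcal O(A):a\le r^*q_*u\}.$$
This is a subframe of the product, because $r^*q_*$ preserves finite meets. The open sublocale $(1,0)$ is $Y$, and its closed complement is $A$. The formula $\pi^*V=(q^*V,r^*V)$ defines a map $\pi:Y\triangleright A\to R$ extending $q$ and $r$. If $Y$ and $A$ are spaces, the frame is a topology on their disjoint union.

Part (b) of the next lemma is a variant of [1, Proposition 4.1].

**Lemma 4.1.** *Let $G=Y\triangleright A$.*

- *(a) If $q,r$ are monic and $Y\perp A$, then $\pi$ and the map $Y\sqcup A\to R$ are monic. In particular, $G$ is sH and FS.*
- *(b) If $Y$ is sH, $r$ is monic and $Y\perp A$, then $G$ is sH.*
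- *(c) If $Y$ is an open subspace of $R$, $A$ is regular and $r$ lands in $R\setminus Y$, then $G$ is fit.*

*Proof.* Suppose $f,g$ are apart and have the same composite to $R$. Shrink so that each lands in $Y$ or in $A$. The mixed case contradicts $Y\perp A$. They cannot both land in $A$, since $r$ is monic.

In (a), they cannot both land in $Y$ either. In (b), we start with an apart adherent pair. If both maps land in the open sublocale $Y$, they are adherent as maps into $Y$, which contradicts sH. This proves (a) and (b).

For (c), let $w=(u,a)$ be open and let $S$ be the fitting of $G\setminus w$. Every closed sublocale $K\subseteq w$ misses $S$, since $G\setminus K$ is an open neighbourhood of $G\setminus w$.

The open $(u,0)$ is the join of the clopens $\pi^*V=(V,0)$, where $V\subseteq u$ is clopen in $R$. So $S$ misses $(u,0)$. By regularity, $a$ is a join of opens of $A$ whose closures lie in $a$. These closures are closed in $G$, so $S\cap A$ misses $a$. Hence $S$ misses $w$, and $G\setminus w$ is fitted. ∎

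For $D\subseteq R$, let $D_d$ denote $D$ with the discrete topology, mapped to $R$ by inclusion. Maps into $D_d$ can be shrunk to be constant. It follows that $D_d\to R$ is monic, and that $Y\perp D_d$ whenever $Y$ is a space whose image in $R$ misses $D$.

**Lemma 4.2.** *Let $(Y_1,q_1)$ and $(Y_2,q_2)$ be $R$-locales. Suppose $T$ is nonempty and $t_i:T\to Y_i$ satisfy $q_1t_1=q_2t_2=:t$.*

- *(a) If $t^*V=1$ for every open $V\supseteq D$, then $(Y_1\sqcup Y_2)\triangleright D_d$ is not FS.*
- *(b) If $j:U\hookrightarrow R$ is a dense open subspace, then $U\triangleright(Y_1\sqcup Y_2)$ is not sH.*
- *(c) $Y_1\triangleright Y_2$ is not TU.*

*Proof.* In each case $t_1,t_2$ are apart as maps into the glued locale.

(a) For an open $w=((u_1,u_2),S)$, put $V_w=q_{1*}u_1\cap q_{2*}u_2$. Then $S\subseteq V_w$ and $t^*V_w\le t_1^*u_1\wedge t_2^*u_2$. As $w$ ranges over a cover, the sets $V_w$ cover $D$. Thus $t_1,t_2$ are linked.

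(b) Let $(u,(a_1,a_2))$ and $(u',(a_1',a_2'))$ be disjoint opens. By density, $j_*u\cap j_*u'=j_*\varnothing=\varnothing$. Hence $t_1^*a_1\wedge t_2^*a_2'\le t^*(j_*u\cap j_*u')=0$. Thus $t_1,t_2$ are adherent.

(c) Every open $(u,a)$ satisfies $t_2^*a\le t^*q_{1*}u\le t_1^*u$. ∎

For the rest of the paper, fix an embedding $k:R\to R$ with nowhere dense image, and put $U=R\setminus k(R)$. For an $R$-locale $(Y,q)$, write $kY$ for $(Y,kq)$.

## 5. Proof of Theorem B

We construct locales $G_{\kappa\lambda}$ whose separation properties detect whether two cardinals $\kappa,\lambda$ are equal. A counting argument then shows that a set of sentences cannot detect this.

### A proper class of building blocks

Identify $R$ with $2^{\omega\times\omega}$. For an infinite cardinal $\kappa$, let $M_\kappa\subseteq\kappa^\omega$ be the space of eventually zero sequences, where $\kappa$ is discrete.

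Let $S_\kappa$ have the same points, with open sets $O\setminus E$, where $O$ is open and $E$ is nowhere dense in $M_\kappa$. This is Njåstad's $\alpha$-topology [8]. It is Hausdorff, and every nonempty open set contains a cylinder $[s]$ with $s\in\kappa^{<\omega}$. In particular it has no isolated points.

Put $B_\kappa=\operatorname{bool}(S_\kappa)$. The complement of a dense open subset of $S_\kappa$ is nowhere dense in $M_\kappa$. It is therefore closed and discrete in $S_\kappa$, so it misses $\operatorname{pl}(S_\kappa)$. Together with (3), this gives
$$B_\kappa=\operatorname{pl}(S_\kappa).\tag{7}$$

Define a continuous map $q_\kappa:S_\kappa\to R$ by
$$q_\kappa(x)(n,m)=1\iff x(n)\le x(m).$$
This makes $S_\kappa$ and $B_\kappa$ into $R$-locales. For every $\kappa$, the image of $q_\kappa$ is the same countable set $N=q_\omega(S_\omega)$. Put $D=R\setminus N$.

**Lemma 5.1.** *The map $B_\kappa\to R$ is monic and is not constant on any nonempty sublocale. If $\kappa\ne\lambda$, then $B_\kappa\perp B_\lambda$.*

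*Proof.* The cylinders form an order-dense subset of $\mathcal O(B_\kappa)$ of size $\kappa$. So below any nonzero element, the largest size of a pairwise disjoint family is exactly $\kappa$.

We recall Solovay's argument [12] that the clopens $[x(n)\le x(m)]$ generate $\mathcal O(B_\kappa)$ as a complete Boolean algebra. For $\xi<\kappa$ we have
$$[x(m)<\xi]=\bigvee_{\eta<\xi}[x(m)\le\eta],$$
$$[x(n)\le\xi]=\bigwedge_m\big([x(n)\le x(m)]\vee[x(m)<\xi]\big).$$
In the second identity, the inequality $\le$ is clear. Conversely, any cylinder on which $x(n)>\xi$ can be extended by setting $x(m)=\xi$ at a new coordinate $m$. The extension misses the $m$th term, which proves the identity. Induction on $\xi$ now puts all these elements in the generated algebra. That algebra thus contains all cylinders, and so it is everything.

The elements on which two frame homomorphisms out of $\mathcal O(B_\kappa)$ agree are closed under joins and complements. Hence $B_\kappa\to R$ is monic.

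Now let $s:T\to B_\kappa$ with $T$ nonempty, and replace $T$ by $\operatorname{bool}(T)$. Then $s^*$ is a complete Boolean homomorphism. Its image is isomorphic to an interval $[0,b]$ of $\mathcal O(B_\kappa)$ with $b\ne0$. This image is also the complete subalgebra of $\mathcal O(T)$ generated by $(q_\kappa s)^*\mathcal O(R)$.

So the map $q_\kappa s$ determines $\kappa$, as the largest size of a disjoint family in that subalgebra. A constant map would generate only $\{0,1\}$. Both remaining assertions follow. ∎

Define
$$G^a_{\kappa\lambda}=(S_\kappa\sqcup S_\lambda)\triangleright D_d,\qquad
G^b_{\kappa\lambda}=U\triangleright(kB_\kappa\sqcup kB_\lambda),\qquad
G^c_{\kappa\lambda}=B_\kappa\triangleright B_\lambda.$$

**Proposition 5.2.**

- *(a) $G^a_{\kappa\lambda}$ is a strongly Hausdorff space. It is FS if and only if $\kappa\ne\lambda$.*
- *(b) $G^b_{\kappa\lambda}$ is fit. It is sH if and only if $\kappa\ne\lambda$.*
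- *(c) $G^c_{\kappa\lambda}$ is sH and FS if $\kappa\ne\lambda$, and is not TU if $\kappa=\lambda$.*

*Proof.* Boolean locales are regular. So the positive statements in (b) and (c) follow from Lemmas 4.1 and 5.1. The negative ones follow from Lemma 4.2 with $T=B_\kappa$.

For (a), we first check that $S_\kappa$ is sH. By (7), an apart adherent pair can be shrunk so that one map is constant or both land in $B_\kappa$. The first case contradicts Lemma 2.3. The second contradicts Lemmas 2.2 and 5.1.

Lemmas 2.5 and 4.1(b) now show that $G^a_{\kappa\lambda}$ is sH. It is also Hausdorff as a space: its open part is Hausdorff, and $\pi$ separates all other pairs of points.

Suppose $\kappa\ne\lambda$. An apart linked pair can be shrunk so that one map is constant or both land in $B_\kappa\sqcup B_\lambda$. The first case contradicts Lemma 2.3. The second contradicts Lemma 2.2, since $B_\kappa\sqcup B_\lambda\to R$ is monic. So $G^a_{\kappa\lambda}$ is FS.

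Suppose $\kappa=\lambda$. Let $t_1,t_2$ be the inclusions of $T=B_\kappa$ into the two copies of $S_\kappa$, and let $t$ be their common composite to $R$. If $V\supseteq D$ is open, then $R\setminus V$ is countable and compact, hence scattered. If $t^*V\ne1$, then $t$ could be shrunk to be constant by Lemma 2.1, contrary to Lemma 5.1. So Lemma 4.2(a) applies. ∎

### The counting argument

We use standard back-and-forth types and a composition argument of Feferman–Vaught type.

Choose an ordinal $\rho$ and an infinite cardinal $\mu$ such that every sentence of $\Sigma$ has quantifier rank at most $\rho$ and uses at most $\mu$ variables. A *tuple* is a sequence of length less than $\mu^+$.

Regard an $R$-locale $(Y,q)$ as the poset $\mathcal O(Y)$ with a constant $q^*V$ for each $V\in\mathcal O(R)$. For a tuple $\bar b$, let $\operatorname{at}(\bar b)$ record its length and the atomic formulas it satisfies. Define recursively
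$$\operatorname{tp}_\sigma(Y,\bar b)=\Big(\operatorname{at}(\bar b),\ \big(\{\operatorname{tp}_\tau(Y,\bar b\bar c):\bar c\text{ a tuple}\}\big)_{\tau<\sigma}\Big).$$
By induction on $\sigma$, all values of $\operatorname{tp}_\sigma$ lie in a single set that does not depend on $Y$.

**Lemma 5.3.** *Let $L$ be a poset, and suppose $\operatorname{tp}_\rho(Y,\varnothing)=\operatorname{tp}_\rho(Y',\varnothing)$. Give $G\subseteq L\times\mathcal O(Y)$ and $G'\subseteq L\times\mathcal O(Y')$ the product order. Assume that*
$$(l,b)\in G\iff(l,b')\in G'\qquad\text{whenever }\operatorname{at}(b)=\operatorname{at}(b').$$
*Then $G$ and $G'$ satisfy the same members of $\Sigma$.*

*Proof.* We prove the following by induction on subformulas $\varphi$ of members of $\Sigma$. Suppose $\varphi$ has rank at most $\sigma$. Let $(\bar l,\bar b)$ and $(\bar l,\bar b')$ be tuples in $G$ and $G'$ with $\operatorname{tp}_\sigma(Y,\bar b)=\operatorname{tp}_\sigma(Y',\bar b')$. Then $\varphi$ has the same truth value when its free variables are assigned corresponding entries of the two tuples.

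The atomic case holds because the order is coordinatewise. Negations and conjunctions are immediate.

Let $\varphi=\exists\bar y\,\psi$, where $\psi$ has rank $\tau<\sigma$, and let $(\bar m,\bar c)$ be a witness in $G$. Choose $\bar c'$ with
$$\operatorname{tp}_\tau(Y,\bar b\bar c)=\operatorname{tp}_\tau(Y',\bar b'\bar c').$$
By the hypothesis on membership, $(\bar m,\bar c')$ is a tuple in $G'$. By induction it is a witness there. The converse is symmetric. ∎

There is a proper class of infinite cardinals. So there are $\kappa\ne\lambda$ with
$$\operatorname{tp}_\rho(S_\kappa,\varnothing)=\operatorname{tp}_\rho(S_\lambda,\varnothing),\qquad
\operatorname{tp}_\rho(B_\kappa,\varnothing)=\operatorname{tp}_\rho(B_\lambda,\varnothing).$$

For $i\in\{a,b,c\}$, compare the frames of $G^i_{\kappa\kappa}$ and $G^i_{\kappa\lambda}$. Let $b$ be the coordinate belonging to the second subscript, and let $L$ be the product of the other factors. Membership of $(l,b)$ depends on $b$ only through
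$$q_*b=\bigcup\{V:q^*V\le b\},$$
or through an inequality $b\le q^*V$ with $V$ determined by $l$. Both are determined by $\operatorname{at}(b)$. Lemma 5.3 and Proposition 5.2 now prove Theorem B. ∎

## 6. Proof of Theorem C

Closure under (1) is necessary. For sufficiency, we construct for each property $P$ a locale $X_P$ that fails $P$ and has every property from which $P$ cannot be reached in (1). If $\Gamma$ is closed under (1), Lemma 2.5 then shows that the sum of a point and all $X_P$ with $P\notin\Gamma$ realizes exactly $\Gamma$.

It suffices to meet the following requirements.

| $P$ fails | Must hold | $P$ fails | Must hold |
|---|---|---|---|
| Reg | Fit, sH | Pre | sH, FS, Sub |
| H | Fit | Fit | sH, FS, Sub, Pre |
| sH | Fit, H | WSub | sH, FS |
| FS | sH, F, Sub, Pre | Sub | sH, FS, Pre |
| TU | H, F, Sub, Pre | PF | T1, Sub, Pre |
| F | sH, Sub, Pre | T1 | PF, Sub, Pre |

Several of the examples are variants of familiar ones. The next lemma supplies prefitness where it is needed.

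**Lemma 6.1.** *For every locale $X$ there is a prefit locale $X^+$ that has the same stable properties as $X$, and is subfit if and only if $X$ is.*

*Proof.* Inside $X\times(\omega+1)$, put
$$X^+=(X\times\{\omega\})\vee(\operatorname{bool}(X)\times(\omega+1)).$$
The fibre over $\omega$ is a closed copy of $X$. Since $\omega+1$ is regular, $X$ and $X^+$ have the same stable properties.

The fibres over $n<\omega$ are clopen and Boolean, and their union is dense. So every nonzero open contains a nonzero clopen, and $X^+$ is prefit.

Every open sublocale is the join of its traces on the fibres, and its traces over $n<\omega$ are closed. Hence $X^+$ is subfit if $X$ is. Conversely, subfitness passes to closed sublocales. ∎

Every $T_1$-space is subfit. Also, *a space with a continuous injection into $R$ satisfies H and F* (compare [1, Remark 3.3]). Indeed, given $1\ne a\not\le b$, choose $x\in a\setminus b$ and $y\notin a$. Choose a clopen $V$ containing $x$ but not $y$. Then $(u,v)=(V^c,V)$ witnesses H, and $(u,v)=(V,V^c)$ witnesses F.

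**Reg and H.** In a scattered $T_1$-space, every nonempty sublocale contains a point of the space, by Lemma 2.1(b). The fitting of a closed set contains no such point outside that set. So the space is fit. If it is also Hausdorff, it is sH by Lemmas 2.1–2.3.

For $X_{\rm Reg}$, take the ordinal space $\omega^2+1$ and declare $\{\omega\cdot n:0<n<\omega\}$ closed. The result is scattered and Hausdorff, but this closed set cannot be separated from the point $\omega^2$.

For $X_{\rm H}$, take a sequence of isolated points converging to two distinct closed points. Property H fails for the complements of the two limits.

For the next examples, fix pairwise disjoint countable dense subspaces $J,J_1,J_2$ of $R$. The nonempty locale $T=\operatorname{bool}(R)$ lies in $J_1$, in $J_2$, and in every open set containing $J$. So Lemma 4.2 applies to the inclusions of $T$.

**sH.** The space $U\triangleright(kJ_1\sqcup kJ_2)$ is fit by Lemma 4.1(c), and is not sH by Lemma 4.2(b). It injects continuously into $R$, so it satisfies H.

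**FS.** The countable, second countable space $W=(J_1\sqcup J_2)\triangleright J_d$ is sH by Lemma 4.1(b), and is not FS by Lemma 4.2(a). It injects continuously into $R$, so it is subfit and satisfies F. Take $X_{\rm FS}=W^+$.

**TU.** The space $J_1\triangleright J_2$ injects continuously into $R$, and is not TU by Lemma 4.2(c). Take $X_{\rm TU}=(J_1\triangleright J_2)^+$.

**F.** Take $Z^+$, with $Z$ as in Theorem A.

**Pre and Fit.** The space $E=J_1\triangleright J_d$ is subfit, and is sH and FS by Lemma 4.1(a). The closure of every nonempty open subset of $J_1$ meets $J$. So prefitness fails for $a=J_1$. Take $X_{\rm Pre}=E$ and $X_{\rm Fit}=E^+$.

**WSub and Sub.** Since $E$ is not fit, some closed sublocale $K$ has fitting $S\ne K$. In $S$, the open $a=S\setminus K$ is nonzero. If $a\vee c=1$, then $c$ contains $K$, so $c=1$. Thus $S$ is not weakly subfit. It inherits sH and FS from $E$. Take $X_{\rm WSub}=S$ and $X_{\rm Sub}=S^+$.

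**PF.** Let $Y=R\cup\{\infty\}$, where $R$ is an open subspace and the neighbourhoods of $\infty$ are the cofinite sets containing it. This is a $T_1$-space. An irreducible closed set contains at most one point of $R$, so it is finite and hence a singleton. Thus $Y$ is sober, and its locale satisfies T1 and Sub.

Every neighbourhood of $\infty$ is dense. So the fitting of this closed point is dense, and PF fails. Take $X_{\rm PF}=Y^+$.

**T1.** Let $Y$ be the locale whose frame $L$ consists of $0$ and the dense opens of $\operatorname{pl}(R)$. This is a subframe of $\mathcal O(\operatorname{pl}(R))$, and $0$ is prime in it.

For $p\ne0$ in $L$, the interval $[p,1]$ is the same in both frames. Since $\operatorname{pl}(R)$ has no points, $p$ is not prime. So $Y$ has exactly one point, and this point lies in every nonzero open. Its fitting has only the opens $0$ and $1$, and hence equals the point. Thus PF holds.

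Let $0\ne a\in L$. It is the trace of a nonempty open subset of $R$, which contains a nowhere dense Cantor set $C$. The trace $c$ of $R\setminus C$ is dense and satisfies $a\vee c=1$. Also $c\ne1$, by (3). So the prime $0$ is not maximal, and T1 fails.

The same $c$ verifies the subfitness condition when $b=0$. If $a\not\le b$ and $b\ne0$, regularity of $\operatorname{pl}(R)$ gives an open $c$ with $a\vee c=1\ne b\vee c$. Then $b\vee c\in L$ is a witness. Hence $Y$ is subfit. Take $X_{\rm T1}=Y^+$.

**The count.** A closed set containing Fit is determined by its part in the chain $\mathrm{Reg}\Rightarrow\mathrm{sH}\Rightarrow\mathrm H$. This gives 4 sets.

A closed set omitting Fit also omits Reg. It has 5 possible parts in $\{\mathrm{Sub},\mathrm{Pre},\mathrm{WSub}\}$. Independently, its part in the remaining seven properties has

- 9 possibilities containing TU;
- 3 possibilities containing H or F but not TU;
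- 4 possibilities containing none of H, F and TU.

The total is $4+5(9+3+4)=84$. ∎
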